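# Hulls of projective Reed–Muller codes from the hyperplane at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruano and San-José found an explicit basis for the intersection of two projective Reed–Muller codes over the plane. We give a short elementary proof. It rests on one observation, valid in every dimension: whether a word of the lower-degree code lies in the higher-degree code depends only on its restriction to the hyperplane at infinity. The underlying membership test also proves their theorem on the Hermitian hull, and shows that their lower bound for its dimension is always exact. The only fact we assume is that a function on a finite vector space is given by a unique reduced polynomial.

## 1. Statements and previous work

Let $F$ be a finite field with $N+1$ elements. Let $P^m\subset F^{m+1}$ be the set of nonzero vectors whose first nonzero coordinate is $1$. For $d\ge1$, the *projective Reed–Muller code* $C_d(m)$ is the space of functions $P^m\to F$ given by forms of degree $d$ in $x_0,\dots,x_m$. We put $C_d(m)=0$ for $d\le0$. The space $C_d(2)$ is written $S_d/I(P^2)$ in [RS].

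For an integer $z>0$, let $\overline z\in\{1,\dots,N\}$ be its residue modulo $N$, and let $\overline0=0$. Put $A^d=A_1^d\cup A_2^d\cup A_3^d$, where

$$
\begin{aligned}
A_1^d&=\{x_0^{d-a-b}x_1^ax_2^b:\ 0\le a,b\le N,\ a+b<d\},\\
A_2^d&=\{x_1^{d-b}x_2^b:\ 0\le b\le N,\ b<d\},\qquad A_3^d=\{x_2^d\}.
\end{aligned}
$$

The paper [RS] has a Euclidean and a Hermitian main theorem. The first is the following.

**Theorem A** ([RS, Theorem 3.9]). *Let $1\le d<e\le2N$. If $d\equiv e\pmod N$, then $A^d$ is a basis of $C_d(2)\cap C_e(2)$. Otherwise a basis consists of*

$$A_1^d\ \cup\ \{x_1^{d-b}x_2^b:\ 0\le b<\min(d,e-N)\}$$

*together with, when $d>N$, the form*

$$Q=x_2^d+x_1^{d-\overline e}x_2^{\overline e}+x_0^{d-\overline e}x_2^{\overline e}+x_0^{d-\overline e}x_1^{\overline e-\overline d}x_2^{\overline d}.$$

For the second, let $F=\mathbb F_{q^2}$, so that $N=q^2-1$. Let $1\le d\le N$ and $e=2N-d$. For $0\le a,b\le N$ put $a^*=\overline{qa}$ and $\sigma(b)=\overline{qe-b}$. When $a+b\le d$, put $M_{a,b}=x_0^{d-a-b}x_1^ax_2^b$. Define

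$$
\begin{aligned}
U&=\{M_{a,b}:\ a+b<d,\ \ a^*+b^*<e\},\\
V&=\{M_{d-b,b}:\ b<d,\ \ b^*+N<e\},\\
W&=\{M_{d-b,b}+M_{\sigma(b),b}:\ \sigma(b)+b<d,\ \ (d-b)^*+b^*<e\le b^*+N\}.
\end{aligned}
$$

These are the sets $U,V,W$ of [RS]. Write $C^q=\{f^q:f\in C\}$.

**Theorem B.** *Let $K=C_d(2)\cap C_e(2)^q$.*

1. *If $q-1$ divides $d$, then $U\cup A_2^d\cup A_3^d$ is a basis of $K$.*
2. *Otherwise $U\cup V\cup W$ is a basis of $K$. If moreover $d\le2(q-1)$, then $U=A_1^d$ and $W=\varnothing$.*

Sørensen [So, Theorem 2] proved that $C_d(m)^\perp=C_{mN-d}(m)$ when $1\le d\le mN$ and $N\nmid d$. So Theorem A describes relative hulls, and for $d<N$ the space $K$ is the Hermitian hull of $C_d(2)$. We use duality only to interpret intersections as hulls.

### Previous proofs

The proofs in [RS] start from a Gröbner basis of the vanishing ideal of $P^2$ and the resulting normal forms. They eliminate leading terms in four lemmas (3.5, 3.7, 3.20 and 3.21), and use the minimum distance of the codes to exclude the remainders. When $d>2(q-1)$ and $(q-1)\nmid d$, [RS, Theorem 3.23] shows only that $U\cup V\cup W$ is a linearly independent subset of $K$. The authors report that it is a basis in all the cases they checked.

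Kaplan and Kim [KK] reproved the case $d+e=2N$ of Theorem A using Gram matrices. They, and Song and Luo [SL], also computed Euclidean hull dimensions for general $m$ in certain ranges of degrees. Song and Yue [SY] completed that computation by a Schur-complement analysis of the Gram matrix. These works treat the intersection of a code with its own Euclidean dual. I know of no other proof of the full Theorem A or of the Hermitian theorem of [RS].

### What is new

The proofs below use no Gröbner bases, minimum distances, duality or Gram matrices. They also give more. Theorem B settles the range in which [RS] had only a lower bound, and Theorem A is deduced from a statement valid in all dimensions.

A function $f$ on $P^m$ is a pair consisting of $f_{\rm aff}=f(1,\cdot)$ on $F^m$ and $f_\infty=f(0,\cdot)$ on $P^{m-1}$.

**Theorem C.** *Let $m\ge1$ and $1\le d<e$. A word $f\in C_d(m)$ lies in $C_e(m)$ if and only if $f_\infty\in C_{e-N}(m-1)$.*

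The elementary ingredients are known, and we reprove them. The description of forms by reduced monomials goes back to [So]. The test (1) below is San-José's recursive construction [SJ, Theorem 3.1]. The code $C_{e-N}(m-1)$ also appears in [SJ, §5], where it controls words supported at infinity in a bound for generalized Hamming weights. Our contribution is to apply these facts to intersections.

## 2. A membership test, and the proof of Theorem C

Every function $F^m\to F$ is given by a unique *reduced* polynomial, meaning one with all exponents at most $N$. The degree and the monomials of a function are those of this polynomial, and $\deg0=-\infty$. A polynomial is reduced by replacing each exponent $z$ by $\overline z$.

For an integer $t$, let $H_t$ be the span of the nonconstant reduced monomials in $x_1,\dots,x_m$ whose degrees lie in $\{t,t-N,t-2N,\dots\}$.

For $t\ge1$, this is exactly the space of functions on $F^m$ given by forms of degree $t$. Indeed, reduction lowers the degree of a monomial by a multiple of $N$ and keeps it positive. Conversely, adding $N$ to a positive exponent does not change the function. Every $h\in H_t$ satisfies $h(\lambda v)=\lambda^th(v)$, so it is determined by its values on $P^{m-1}$. Thus restriction is an isomorphism $H_t\to C_t(m-1)$. For $t\le0$ both spaces are zero.

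The forms of degree $e\ge1$ are the sums $x_0g+h$, where $g$ is a form of degree $e-1$ and $h$ is a form of degree $e$ in $x_1,\dots,x_m$. Here $g(1,\cdot)$ is an arbitrary function of degree less than $e$. Hence

$$
f\in C_e(m)\iff \text{some } h\in H_e \text{ extends } f_\infty \text{ and satisfies } \deg(f_{\rm aff}-h)<e. \tag{1}
$$

As noted above, at most one $h\in H_e$ extends $f_\infty$.

**Proof of Theorem C.** Since $\deg f_{\rm aff}\le d<e$, the inequality in (1) says that $\deg h<e$. The elements of $H_e$ of degree less than $e$ form $H_{e-N}$. So $f\in C_e(m)$ if and only if $f_\infty$ extends to an element of $H_{e-N}$, that is, $f_\infty\in C_{e-N}(m-1)$. ∎

## 3. Proof of Theorem A

The restriction map $C_d(m)\to C_d(m-1)$, $f\mapsto f_\infty$, is onto. By (1), its kernel is

$$\{f:\ f_\infty=0,\ \deg f_{\rm aff}<d\}. \tag{2}$$

On the plane this kernel has basis $A_1^d$. On the line at infinity, with coordinates $x_1,x_2$, it has basis $A_2^d$. Hence $A^d$ is a basis of $C_d(2)$. If $d\equiv e\pmod N$, raising exponents by multiples of $N$ gives $C_d(2)\subseteq C_e(2)$, and we are done.

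Now let $d\not\equiv e\pmod N$ and put $r=e-N$, so that $r\le N$ and $r\ne d$. By Theorem C, a basis of $C_d(2)\cap C_e(2)$ consists of $A_1^d$ together with any forms of degree $d$ that restrict to a basis of

$$L=C_d(1)\cap C_r(1).$$

If $r\le0$, then $L=0$ and $d<N$, as required. Otherwise put $k=\min(d,r)$ and apply Theorem C again, on the line:

$$
L=\{g\in C_k(1):\ g(0,1)\in C_{\max(d,r)-N}(0)\}
=\begin{cases}\{g\in C_k(1):\ g(0,1)=0\}&\text{if } d\le N,\\ C_r(1)&\text{if } d>N.\end{cases}
$$

The words of $C_k(1)$ vanishing at $(0,1)$ have basis $A_2^k$. Since $x_1\in\{0,1\}$ on $P^1$, these basis words are the restrictions of $x_1^{d-b}x_2^b$ for $0\le b<k$. This finishes the case $d\le N$.

If $d>N$, we need one more word of $C_r(1)$, nonzero at $(0,1)$. Here $\overline d<\overline e=r<d$. On the line, $Q$ agrees with the degree-$r$ form $x_2^r+x_1^{r-\overline d}x_2^{\overline d}$: both equal $y^r+y^{\overline d}$ at $(1,y)$, and both equal $1$ at $(0,1)$. So $Q$ supplies this word. ∎

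## 4. Proof of Theorem B

Write $x,y$ for $x_1,x_2$. All congruences are modulo $N$. The map $\varphi\mapsto\varphi^q$ is an additive involution on functions, and it sends $c\,x^ay^b$ to $c^qx^{a^*}y^{b^*}$. Call a reduced monomial $x^ay^b$ *heavy* if $a^*+b^*\ge e$.

Suppose that $h:F^2\to F$ extends $f_\infty$ and that $h^q\in H_e$. Then (1), applied to $f^q$, gives

$$f\in C_e(2)^q\iff f_{\rm aff}-h\ \text{ has no heavy monomial}. \tag{3}$$

To find such an $h$, consider a nonconstant reduced monomial $x^ay^b$ with $a+b\equiv qe$. Then $a^*+b^*\equiv e$ and $0<a^*+b^*\le2N\le e+N$. Therefore

$$(x^ay^b)^q\in H_e\quad\text{unless } a=b=e=N. \tag{4}$$

Also $qe\equiv-qd$, so $qe\equiv d$ if and only if $q-1$ divides $d$.

Since $d\le N$, every $f\in C_d(2)$ is uniquely $\sum_{a+b\le d}c_{a,b}M_{a,b}$, and $f_{\rm aff}=\sum c_{a,b}x^ay^b$ is already reduced. Set $c_{a,b}=0$ for $a+b>d$.

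### Case 1: $q-1$ divides $d$

By (4) we may take $h=\sum_{a+b=d}c_{a,b}x^ay^b$. Then (3) says precisely that $c_{a,b}=0$ whenever $a+b<d$ and $x^ay^b$ is heavy. This gives the basis $U\cup A_2^d\cup A_3^d$.

### Case 2: $q-1$ does not divide $d$

Now $d<N<e$. Put $s=\overline{qe}$. Then $s=N-d^*$ and $s^*=N-d$. Since $qe\not\equiv d$, we have $s\ne d$ and $\sigma(b)\ne d-b$. Take

$$h=\sum_{b=0}^dc_{d-b,b}\,x^{\sigma(b)}y^b+c_{0,d}\,(1-x^N)y^s.$$

This extends $f_\infty$, because $h(1,y)=\sum_bc_{d-b,b}y^b$ and $h(0,1)=c_{0,d}$. By (4), $h^q\in H_e$, so (3) applies. Since $\sigma(b)^*=\overline{e-b^*}$, we also have

$$b^*+N\ge e\ \Longrightarrow\ \sigma(b)^*+b^*=e\ \Longrightarrow\ x^{\sigma(b)}y^b\text{ is heavy}. \tag{5}$$

First, $f\in K$ forces $c_{0,d}=0$. If $s>d$, the monomial $x^Ny^s$ has coefficient $c_{0,d}$ in $f_{\rm aff}-h$, and it is heavy because $N+s^*=e$. If $s<d$, the monomial $x^{\sigma(d)}y^d$ has coefficient $-c_{0,d}$, and it is heavy by (5) because $d^*+N=2N-s>e$.

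So assume $c_{0,d}=0$. Then

$$f_{\rm aff}-h=\sum_{b<d}y^b\Big(\sum_{a\le d-b}c_{a,b}x^a-c_{d-b,b}\,x^{\sigma(b)}\Big),$$

and we read off (3) separately for each $b<d$.

* If $b^*+N<e$, no $x^ay^b$ is heavy, so all $c_{a,b}$ with $a\le d-b$ are free. Those with $a<d-b$ give elements of $U$, and $a=d-b$ gives an element of $V$.

* If $b^*+N\ge e$, then by (5) the conditions are
$$c_{\sigma(b),b}=c_{d-b,b},\qquad c_{a,b}=0\ \text{ for all heavy } x^ay^b \text{ with } a\ne\sigma(b).$$
The common value in the first equation must be zero if $\sigma(b)>d-b$ or if $x^{d-b}y^b$ is heavy. Otherwise it is free, and gives the binomial $M_{d-b,b}+M_{\sigma(b),b}$ of $W$. The other free coefficients are those with $a<d-b$ and $x^ay^b$ not heavy, and they give elements of $U$.

Each element of $U\cup V\cup W$ arises exactly once, so this set is a basis of $K$.

Finally, let $d\le2(q-1)$, which is equivalent to $qd\le e$. If $a+b<d$, then $a^*+b^*\le q(a+b)<e$. So no monomial of degree less than $d$ is heavy. Hence $U=A_1^d$, and $W=\varnothing$ by (5). ∎

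## 5. Higher dimensions

This section is not needed for Theorems A and B. Let $F$ again be any finite field. Let $\rho_m(t)$ be the number of reduced monomials in $m$ variables of degree less than $t$, and let $\delta_m(d,e)=\dim\big(C_d(m)\cap C_e(m)\big)$. Theorem C and (2) give

$$\delta_m(d,e)=\rho_m(d)+\delta_{m-1}(d,e-N)\qquad(m\ge1,\ 1\le d<e). \tag{6}$$

The function $\delta_m$ is symmetric and vanishes when either degree is at most $0$. For positive degrees, $\delta_0=1$. So (6) determines $\delta_m(d,e)$ whenever $d\not\equiv e\pmod N$. When $d\equiv e\pmod N$, the two codes are nested.

The recursion of Song and Yue is a special case. Put $D_m(v)=\dim C_v(m)-\delta_m(v,mN-v)$, and let $1\le v<mN$. By (2) and the definition of $H_v$,

$$\dim C_v(m)=\rho_m(v)+\dim C_v(m-1)=\rho_m(v+1)+\dim C_{v-N}(m-1).$$

Subtracting (6) gives

$$
D_m(v)=\begin{cases}D_{m-1}(v)&\text{if } 2v<mN,\\[2pt] \rho_m(v+1)-\rho_m(mN-v)+D_{m-1}(v-N)&\text{if } 2v>mN.\end{cases}
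$$

For $N\nmid2v$, this is the recursion for the codimension of the hull proved in [SY].
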